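\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\numberwithin{equation}{section}

\newcommand{\sk}{\mathsf{k}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\tF}{\widetilde{\mathcal{F}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Frobenius splitting of convolution diagrams]
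{Frobenius splitting of Lusztig's convolution diagrams for arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the iterated convolution diagrams of a quiver are all Frobenius
split if and only if every connected component of the quiver is a path or a
cycle, with any orientation. This holds in every positive characteristic and
answers a question of Finkelberg and Ionov, who treated the oriented cycles.
\end{abstract}
\maketitle

\section{Introduction}

Let $Q$ be a finite quiver. To a word $w$ in the vertices of $Q$,
G.~Lusztig~\cite{lu91} attached the iterated convolution diagram $\tF_w$, a vector
bundle over a product of flag varieties. For the quiver with one loop these are the
cotangent bundles of the partial flag varieties of $GL_N$, and they are Frobenius
split by the work of V.~Mehta and W.~van der Kallen~\cite{mk92}. In their study of
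Kostka-Shoji polynomials, M.~Finkelberg and A.~Ionov~\cite[Theorems~4.1,~5.1]{fi}
extended this to all the convolution diagrams of an oriented cycle, and asked what
happens for other quivers.

We give the complete answer in Theorem~\ref{T:main}. If at most two ends of arrows
meet at each vertex of $Q$, then every $\tF_w$ is Frobenius split. For any other
quiver there is a word $w$ such that $\tF_w$ is not Frobenius split in any positive
characteristic. In particular, the splitting fails for every orientation of every
Dynkin diagram of type $D$ or $E$.

Several related results are known. According to R.~Kinser and J.~Rajchgot, the orbit
closures in a space of quiver representations admit a simultaneous compatible
splitting in type $A$~\cite{kr15}, but not always in type $D$~\cite{kr21}.
The vanishing conjecture of~\cite{fi} was proved by Y.~Hu~\cite{hu}, following
D.~Panyushev. D.~Orr and M.~Shimozono~\cite{os} proposed a version of it for all
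quivers, and S.~Kato~\cite{ka} proved the case of one loop. For several loops,
K.~Vilonen and T.~Xue~\cite{vx} found nonzero higher cohomology in characteristic
zero. By a theorem of C.~M.~Ringel~\cite{ri}, every projective variety is a quiver
Grassmannian of any given wild acyclic quiver. Thus a negative answer was to be
expected for most wild quivers; it turns out that it sets in already at $D_4$.

For paths and cycles we write down a splitting section. As in~\cite{mk92}
and~\cite{fi}, it is a product of minors, and we test it on its leading term, as
in~\cite{kn}. It is compatible with all the subbundles of staircase shape. The
converse reduces to six small quivers. For five of them we find a canonical curve
in a fiber of a proper morphism from $\tF_w$. The sixth one, $D_4$ with all arrows
pointing to the center, needs a different argument. Here we pass to an open subset
of $\tF_w$, enlarge it in codimension two, and retract a neighborhood of a part of
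the added locus onto a variety covered by curves of negative anticanonical degree.

\section{Lusztig's convolution diagram}

We work over an algebraically closed field $\sk$ of characteristic $p>0$.

\subsection{Convolution diagram}\label{SS:conv}
The quiver $Q$ may have loops and multiple arrows. The \emph{valence} of a vertex is
the number of ends of arrows at it, so that a loop counts twice. Let
$w=i_1^{a_1}\cdots i_\ell^{a_\ell}$ be a word, where the $i_k$ are vertices and the
$a_k$ are positive integers; adjacent letters are not merged. Let
$V=\bigoplus_iV^i$ be a graded vector space with $\dim V^i=\sum_{i_k=i}a_k$, and let
$E_V=\bigoplus_{h\colon i\to j}\Hom(V^i,V^j)$. The variety $\tF_w$ consists of the
pairs $(x,F_\bullet)$ where $x\in E_V$ and
$0=F_0\subset F_1\subset\ldots\subset F_\ell=V$ is a graded flag such that
$F_k/F_{k-1}$ is an $a_k$-dimensional space at the vertex $i_k$, and
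$xF_k\subset F_{k-1}$. Up to reversing the numbering of the flag, this is the variety
$\tF_{\mathbf i,\mathbf a}$ of~\cite[1.5]{lu91},~\cite{fi},~\cite{os}. It is smooth,
irreducible and projective over $E_V$.

\begin{Thm}\label{T:main}
\textup{(a)} If every vertex of $Q$ has valence at most $2$, then $\tF_w$ is
Frobenius split for every word $w$.

\textup{(b)} If $Q$ has a vertex of valence at least $3$, then there is a word $w$,
independent of $p$, such that $\tF_w$ is not Frobenius split.
\end{Thm}

Part (a) is proved in Section~\ref{S:pos}, and part (b) in Sections~\ref{S:curves}
and~\ref{S:star}.

\subsection{Chains of subrepresentations}\label{SS:chains}
Suppose that $Q$ has no oriented cycles, and let $e_1\le\ldots\le e_r\le\dim V$ be
dimension vectors. The variety of all $x\in E_V$ with a chain of subrepresentations
$F_1\subset\ldots\subset F_r$ of these dimensions is a convolution diagram. Indeed,
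such a chain has a unique refinement in which every step is carried out one vertex
at a time, in a fixed order in which the head of each arrow precedes its tail.

\subsection{Staircase bundles}\label{SS:stair}
Let $U,U^\sharp$ be vector spaces of dimensions $m,n$, with varieties of complete
flags $\CB_U,\CB_{U^\sharp}$. A \emph{staircase} is a weakly increasing function
$\phi\colon\{1,\ldots,m\}\to\{0,\ldots,n\}$. Its \emph{cells} are the pairs $(l,k)$
with $1\le l\le\phi(k)$. It defines a vector bundle $\CW_\phi$ over
$\CB_U\times\CB_{U^\sharp}$, formed by the maps $x\colon U\to U^\sharp$ with
$xU_k\subset U^\sharp_{\phi(k)}$ for all $k$.

Given a staircase $\phi_h$ for each arrow $h$ of $Q$, we denote by $\CW_\phi$ also the
bundle $\bigoplus_h\CW_{\phi_h}$ over $\CB=\prod_i\CB_{V^i}$, and its total space.
The pullback of $\tF_w$ to $\CB$ is of this form. So for a suitable $\phi$ we have a
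projection $\CW_\phi\to\tF_w$ which is a locally trivial fibration in flag varieties.

\subsection{Reductions}
The following facts are standard, cf.~\cite[Section~1.1]{bk}.

\begin{Lem}\label{L:basic}
\textup{(a)} An open subset of a Frobenius split variety is Frobenius split.

\textup{(b)} Let $r\colon X\to Y$ be a morphism that has a section or satisfies
$r_*\CO_X=\CO_Y$. If $X$ is Frobenius split, then so is $Y$.

\textup{(c)} A smooth variety is Frobenius split if it has a Frobenius split open
subset whose complement has codimension at least $2$.
\end{Lem}

\begin{proof}
(a) is clear. In (b) the map $\CO_Y\to r_*\CO_X$ has a left inverse, and the
composition $\Fr_*\CO_Y\to r_*\Fr_*\CO_X\to r_*\CO_X\to\CO_Y$ is a splitting. In (c)
the splitting extends, being a morphism of locally free sheaves.
\end{proof}

We call $Q$ \emph{nonsplit} if it satisfies the conclusion of
Theorem~\ref{T:main}(b).

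\begin{Lem}\label{L:ops}
A quiver $Q$ is nonsplit if one of the following quivers is nonsplit:
\textup{(a)} a subquiver of $Q$; \textup{(b)} the opposite quiver;
\textup{(c)} the quiver $Q/h$ obtained by contracting an arrow $h\colon i\to j$,
where $i\ne j$ and $h$ is the only arrow from $i$ to $j$.
\end{Lem}

\begin{proof}
We use Lemma~\ref{L:basic}. (a) For a word in the vertices of a subquiver, forgetting
the other arrows is a morphism with a section. (b) Taking transposes and annihilators
identifies $\tF_w$ with the diagram of the reversed word for the opposite quiver.
(c) Let $v$ be the new vertex. In a word $w$ for $Q/h$ replace each $v^a$ by
$j^ai^a$. On the open subset of the resulting diagram where $x_h$ is invertible,
$x_h$ identifies the flags in $V^i$ and $V^j$. This subset is isomorphic to
$GL(V^v)\times\tF_w$.
\end{proof}

\begin{Lem}\label{L:six}
To prove Theorem~\ref{T:main}\textup{(b)} it suffices to show that the following
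quivers are nonsplit:
\begin{enumerate}
\item the quiver with arrows $a\to0$, $c\to0$, $0\to b$;
\item two arrows $1\to2$, and an arrow from a third vertex $c$ to $1$ or to $2$;
\item a loop at $0$, and an arrow $c\to0$;
\item three arrows $1\to2$;
\item two loops at one vertex;
\item the quiver with arrows $a\to0$, $b\to0$, $c\to0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $0$ be a vertex of valence at least $3$. By Lemma~\ref{L:ops} we may argue up to
reversing all the arrows. If there is a loop at $0$, then $Q$ contains (3) or (5).
Otherwise consider the subquiver formed by three arrows at $0$. If their other ends
are distinct, it is (1) or (6). If exactly two of these ends coincide, it is (2) or
it contracts to (3). If all three coincide, it is (4) or it contracts to (5).
\end{proof}

We will twice impose two opposite Schubert conditions on a subspace, as follows.
For a decomposition $N=N_1\oplus\ldots\oplus N_m$ we write $N_{\le l}$ and $N_{>l}$ for
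the partial sums.

\begin{Lem}\label{L:lines}
Let $F\subset N$ be an $m$-dimensional subspace such that
$\dim F\cap N_{\le l}\ge l$ and $\dim F\cap N_{>l}\ge m-l$ for all $l$. Then
$F=\ell_1\oplus\ldots\oplus\ell_m$ for some lines $\ell_l\subset N_l$.
\end{Lem}

\begin{proof}
The inequalities must be equalities, and $F=(F\cap N_{\le l})\oplus(F\cap N_{>l})$.
Hence $F$ is stable under the projections to all the $N_l$, and $\dim F\cap N_l=1$.
\end{proof}

\section{Frobenius splitting for paths and cycles}\label{S:pos}

By Section~\ref{SS:stair} and Lemma~\ref{L:basic}(b), Theorem~\ref{T:main}(a) is a
consequence of the following statement.

\begin{Thm}\label{T:pos}
Suppose that every vertex of $Q$ has valence at most $2$. Then $\CW_\phi$ is Frobenius
split, compatibly with all the subbundles $\CW_\psi$ such that $\psi_h\le\phi_h$ for
every arrow $h$.
\end{Thm}

The anticanonical bundle of a complete flag variety is a square. We will see that an
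arrow needs only one of the two factors at each of its ends.

\subsection{Trace}\label{SS:trace}
We recall from~\cite[Section~1.3]{bk} that on a smooth variety the sections of
$\omega^{1-p}$ correspond to the morphisms $\Fr_*\CO\to\CO$. On an affine space with
coordinates $z_1,\ldots,z_d$, the section $f\,(dz_1\wedge\ldots\wedge dz_d)^{1-p}$
corresponds to $g\mapsto\Tr(fg)$. Here $\Tr$ is the $p^{-1}$-linear map that sends
$\prod z_i^{a_i}$ to $\prod z_i^{(a_i+1)/p-1}$ if all $a_i\equiv-1\pmod p$, and to zero
otherwise.

For a vector bundle $\CW$ of rank $r$, taking the coefficient of
$(x_1\cdots x_r)^{p-1}$ in local fiber coordinates defines a morphism
\[
\tau\colon\Sym^{(p-1)r}\CW^\vee\otimes(\det\CW)^{p-1}\to\CO .
\]
It does not depend on the coordinates, because $GL_r$ acts on the top degree
component of $\sk[x_1,\ldots,x_r]/(x_1^p,\ldots,x_r^p)$ through $\det^{p-1}$.

\subsection{The section of an arrow}\label{SS:arrow}
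Let $u_1,\ldots,u_m$ be an ordered basis of $U$, and put
$\bar U_k=\langle u_{k+1},\ldots,u_m\rangle$. The determinant $\delta_k$ of
$U_k\to U/\bar U_k$ is a section of $(\det U_k)^{-1}$ on $\CB_U$. We set
\[
\CL_U=\bigotimes_{k=1}^{m-1}(\det U_k)^{-1},\qquad
\delta=\prod_{k=1}^{m-1}\delta_k\in\Gamma(\CB_U,\CL_U).
\]
Then $\CL_U^2\simeq\omega_{\CB_U}^{-1}$. We use the same notation, marked with $\sharp$,
for an ordered basis of $U^\sharp$.

\begin{Prop}\label{P:arrow}
For a staircase $\phi$ with $r$ cells there is a section $\sigma_\phi$ of
$\CL_U\otimes\CL_{U^\sharp}\otimes\det\CW_\phi\otimes\Sym^r\CW_\phi^\vee$ on
$\CB_U\times\CB_{U^\sharp}$ such that
$\tau(\sigma_\phi^{p-1})=(\delta\delta^\sharp)^{p-1}$.
\end{Prop}

\begin{proof}
On the open set $\delta\delta^\sharp\ne0$ each of the two flags has a unique adapted
basis obtained from the given basis by a lower unitriangular matrix. The matrix
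entries $x_{lk}$ of $x$ in these bases, where $(l,k)$ runs through the cells, are fiber
coordinates on $\CW_\phi$; the other entries vanish. Let $\theta$ be the corresponding
generator of $\det\CW_\phi$.

A \emph{run} is a maximal sequence of cells of the form
$(l+1,k+1),\ldots,(l+t,k+t)$. To such a run $\varrho$ we attach the minor
$\Delta_\varrho$ of $x$ with rows $l+1,\ldots,l+t$ and columns $k+1,\ldots,k+t$. Put
\begin{equation}\label{E:sigma}
\sigma_\phi=\delta\,\delta^\sharp\,\theta\prod_\varrho\Delta_\varrho .
\end{equation}
For the lexicographic order with $x_{11}>x_{12}>\ldots>x_{21}>\ldots$, the leading term
of $\Delta_\varrho$ is the product of the variables of $\varrho$. The runs partition
the set of cells, so the leading term of $\prod\Delta_\varrho$ is the product of all
the coordinates. Hence $\tau(\sigma_\phi^{p-1})=(\delta\delta^\sharp)^{p-1}$.

It remains to check that $\sigma_\phi$ has no poles. The bundle $\det\CW_\phi$ is the
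tensor product of the bundles $\Hom(U_k/U_{k-1},U^\sharp_l/U^\sharp_{l-1})$ over all
cells. So, up to sign, $\theta\prod\Delta_\varrho$ is the product over all runs of the
determinants of the compositions
\begin{multline*}
U_{k+t}/U_k\xrightarrow{\ \alpha\ }U_{k+t}\cap\bar U_k\xrightarrow{\ x\ }U^\sharp\\
\xrightarrow{\ \beta\ }U^\sharp/(U^\sharp_l+\bar U^\sharp_{l+t})
\simeq U^\sharp_{l+t}/U^\sharp_l ,
\end{multline*}
where $\alpha$ is inverse to the projection. The map $\delta_k\cdot\Lambda^t\alpha$ is
regular: up to sign it is the contraction $\det U_{k+t}\to\Lambda^tU$ with
$u_1^*\wedge\ldots\wedge u_k^*$. Likewise $\delta^\sharp_{l+t}\cdot\Lambda^t\beta$ is the
regular map $\Lambda^tU^\sharp\to\det(U^\sharp/U^\sharp_l)$ of multiplication by
$u^\sharp_{l+t+1}\wedge\ldots\wedge u^\sharp_n$. Thus the factor of $\varrho$ has at most
simple poles along $\delta_k=0$ (if $k>0$) and $\delta^\sharp_{l+t}=0$ (if $l+t<n$), and
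no other poles.

If $k>0$ and $l>0$, then $(l,k)$ is not a cell, so $xU_k\subset U^\sharp_l$. In this
case the composition does not depend on the choice of the lifting $\alpha$, and the
first pole is absent. If $k+t<m$ and $l+t<n$, then $(l+t+1,k+t+1)$ is not a cell, so
$xU_{k+t}\subset U^\sharp_{l+t}$, and the second pole is absent. Therefore a pole along
$\delta_k=0$ can only come from the run starting at $(1,k+1)$, and a pole along
$\delta^\sharp_j=0$ only from the run ending at $(j,m)$. The factor
$\delta\delta^\sharp$ cancels all of them.
\end{proof}

\subsection{Proof of Theorem~\ref{T:pos}}
Fix an ordered basis in each $V^i$. This basis and the reversed one give two sections
$\delta^+_i,\delta^-_i$ of $\CL_{V^i}$. Since the valence of $i$ is at most $2$, we can
assign different orderings to the different ends of arrows at $i$. For each arrow
$h\colon i\to j$ take the section $\sigma_{\phi_h}$ for the orderings assigned to its
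ends, and pull it back along $\CB\to\CB_{V^i}\times\CB_{V^j}$. (If $h$ is a loop, this
map factors through the diagonal.) Let $\sigma$ be the product of these sections and of
the $\delta_i^\pm$ for the orderings which were not used. It is a section of the
pullback of $\omega_\CB^{-1}\otimes\det\CW_\phi$ to the total space $\CW_\phi$, that is,
of the anticanonical bundle. By Proposition~\ref{P:arrow},
\[
\tau(\sigma^{p-1})=\prod_i(\delta_i^+\delta_i^-)^{p-1}.
\]

The open subset $\prod_i\delta_i^+\ne0$ of $\CB$ is an affine space, whose coordinates
$z$ are the entries of lower unitriangular matrices $g_i$. Over it we write
$\sigma^{p-1}=f(z,x)(dz\,dx)^{1-p}$. The polynomial $f$ is homogeneous in $x$ of degree
$(p-1)\operatorname{rk}\CW_\phi$, so only the coefficient of $\prod x^{p-1}$
contributes to $\Tr f$. Up to a nonzero constant, this coefficient is the $(p-1)$-st
power of the product of the proper southwest corner minors of all the $g_i$. The
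degree of this product is $\dim\CB$, and its lexicographic leading term is the product
of all the coordinates $z$. Hence $\Tr f$ is a nonzero constant, and a multiple of
$\sigma^{p-1}$ splits $\CW_\phi$.

Now let $\psi$ be obtained by removing one cell $(l,k)$ from one of the staircases.
Then $\CW_\psi$ is the divisor $x_{lk}=0$. The minor of the run through $(l,k)$ is block
triangular and equals $\Delta'x_{lk}\Delta''$, where $\Delta',\Delta''$ are the minors of
the two (possibly empty) runs of $\psi$ into which it breaks. By~\eqref{E:sigma},
$\sigma=x_{lk}\sigma'$, and the restriction of $\sigma'$ to $\CW_\psi$ is, up to sign,
the section constructed for $\psi$. The formula for $\Tr$ shows that our splitting
preserves the ideal $(x_{lk})$ and induces on $\CW_\psi$ the splitting constructed for
$\psi$. Any $\psi\le\phi$ is reached by removing one cell at a time, and the theorem
follows. \qed

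\section{Canonical curves in the fibers}\label{S:curves}

Here we deal with the first five quivers of Lemma~\ref{L:six}.

\begin{Prop}\label{P:five}
The quivers \textup{(1)--(5)} are nonsplit.
\end{Prop}

In each case we will contradict the following lemma.

\begin{Lem}\label{L:curve}
Let $X$ be a Frobenius split variety, $g\colon X\to S$ a proper morphism of varieties,
and $f\colon X\to T$ a morphism to a projective variety with an ample line bundle
$\CO(1)$. Suppose that $\dim f(g^{-1}(s))\le1$ for some $s\in S$. Let $Z\subset T$ be a
closed subscheme whose inclusion lifts to a morphism $Z\to g^{-1}(s)$. Then
$H^1(Z,\CO(1))=0$.
\end{Lem}

\begin{proof}
Let $X\to X'\to S\times T$ be the Stein factorization of $(g,f)$. Shrinking $S$ around
$s$, we may assume that $S$ is affine and that all the fibers of $X'\to S$ have
dimension at most $1$. The pullback $L$ of $\CO(1)$ to $X'$ is ample, and $X'$ is
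Frobenius split by Lemma~\ref{L:basic}. So $H^1(X',L)$ embeds into $H^1(X',L^{p^e})$,
which vanishes for $e\gg0$. The morphism $Z\to X'$ is a closed embedding, since
$Z\to S\times T$ is one. Coherent sheaves on $X'$ have no $H^2$, and hence
$H^1(X',L)\to H^1(Z,\CO(1))$ is surjective.
\end{proof}

\subsection{A linear section of $\Gr(2,6)$}\label{SS:Z}
Let $\dim C=6$, let $J=J_1\oplus\ldots\oplus J_7$ with $\dim J_l=2$, and let
$y=(y_l)\colon C\to J$ be a general linear map. In the $8$-dimensional Grassmannian
$\Gr(2,C)$ consider the Schubert varieties
\[
D_l=\{R:\det(y_l|_R)=0\},\qquad D_l'=\{R: y_l|_R=0\}
\]
of codimensions $1$ and $4$. By Kleiman's theorem on general translates~\cite{kl},
whose assertion about dimensions holds in any characteristic, an intersection of some
of them with distinct indices is empty or has the expected dimension.

So the scheme $Z=D_1\cap\ldots\cap D_7$ is a curve cut out by seven Pl\"ucker
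hyperplanes, and it misses every $D'_l$. By adjunction $\omega_Z=\CO(1)$, and therefore
$H^1(Z,\CO(1))\ne0$. Over $Z$ the map $y_l\colon R\to J_l$ has zero determinant and
vanishes nowhere, so its image is a line subbundle $\ell_l\subset J_l\otimes\CO_Z$.

For the quivers (1)--(3) the flag in $V^c$ will consist of a single plane $R$. We take
$T=\Gr(2,V^c)$, and $f$ will be the morphism given by $R$.

\subsection{The quiver (1)}
Let $V^a=V^0=V^b=J$ and $V^c=C$. Let $X$ be the diagram of Section~\ref{SS:chains} for
the following dimension vectors, listed in the order $a,0,b,c$:
\[
(0,l,2l,0)\quad(1\le l\le7),\qquad\text{followed by}\qquad
(2l,7+l,14,2)\quad(0\le l\le7).
\]
Let $g$ record $x$ and the flags in $V^a$ and $V^b$. We define $s$ as follows: the arrow
$c\to0$ acts by $y$, the other two arrows act by the identity, the flag in $V^b$ is
$(J_{\le l})$, and the flag in $V^a$ is $(J_{>7-l})$.

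At a point of $g^{-1}(s)$, the $7$-dimensional member $F$ of the flag in $V^0$
satisfies $\dim F\cap J_{\le l}\ge l$ and $\dim(F+J_{>7-l})\le7+l$. By
Lemma~\ref{L:lines} it is a sum of lines in the $J_l$. Since $yR\subset F$, we get
$R\in Z$. Conversely, the subbundles $\ell_{\le l}$ and $\ell_{\le7-l}\oplus J_{>7-l}$
lift $Z$ to $g^{-1}(s)$. By Lemma~\ref{L:curve}, $X$ is not Frobenius split.

\subsection{The quiver (2)}
Let $V^1=V^2=J$ and $V^c=C$, and let $X$ be the diagram for the single dimension vector
$(7,7,2)$. Let $g$ be the projection to $E_V$. At the point $s$ the arrow from $c$ acts by
$y$, one of the parallel arrows acts by the identity, and the other one acts on
$J_1,\ldots,J_7$ by distinct scalars.

At a point of $g^{-1}(s)$ we have $F^1=F^2=\bigoplus_l(F^1\cap J_l)\supset yR$. If $r$ of
the summands vanish, then $r$ of them are planes and $7-2r$ are lines. So $R$ lies in
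an intersection of Schubert varieties of expected codimension $4r+7-2r$. This forces
$r=0$ and $R\in Z$. The subbundle $\bigoplus\ell_l$ lifts $Z$ to $g^{-1}(s)$, and
Lemma~\ref{L:curve} applies.

\subsection{The quiver (3)}
Let $V^0=\bigoplus_{l=1}^7J_l\otimes\sk[t]/(t^{2l-1})$, a space of dimension $98$, and let
$\dim V^c=48$. We take $X=\tF_w$ with
\[
w=0^{13}\,0^{11}\cdots0^3\,0^1\;c^2\;0^1\,0^3\cdots0^{11}\,0^{13}\;c^{46},
\]
and let $g$ be the projection to $E_V$. At the point $s$ the loop acts by $t$, and the
other arrow acts by a general map $\tilde y$.

Let $\CP$ be the variety of flags in $V^0$ of the type prescribed by $w$, and let
$\CP_t\subset\CP$ consist of the flags which are strictly lowered by $t$. We recall
the usual bound for its dimension. The triples formed by two flags in $\CP$ and an
operator strictly lowering both of them make up a finite union of conormal bundles
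to $GL(V^0)$-orbits in $\CP^2$. This union has dimension
$2\dim\CP=98^2-2(1^2+3^2+\ldots+13^2)=98^2-910$. The conjugacy class of $t$ has dimension
$98^2-14^2-2(2^2+4^2+\ldots+12^2)=98^2-924$. Hence $2\dim\CP_t\le14$.

The fiber $g^{-1}(s)$ is the locus in $\CP_t\times\Gr(2,48)$ where $\tilde yR$ lies in
the middle member $F$ of the flag. At each point this imposes $2\cdot49$ independent
linear conditions on $\tilde y$. So for general $\tilde y$ we have
$\dim g^{-1}(s)\le7+92-98=1$.

Put $V'=\bigoplus_lJ_l\otimes(t^{l-1})$ and $V''=tV'$. Then $\dim V^0/V'=42$ and
$V'/V''=J$. Thus $C=\tilde y^{-1}(V')$ is $6$-dimensional, and $\tilde y$ induces a
general map $y\colon C\to J$. We obtain the curve $Z\subset\Gr(2,C)\subset T$. For lines
$\ell_l\subset J_l$, let $F\subset V'$ be the preimage of $\bigoplus\ell_l$. On both $F$ and
$V^0/F$ the operator $t$ has Jordan blocks of sizes $l$ and $l-1$ for $1\le l\le7$.
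Therefore the subspaces $F\cap\ker t^k$ and $F+t^kV^0$ form a flag in $\CP_t$, and we get
a morphism $\prod_l\BP(J_l)\to\CP_t$. It lifts $Z$ to $g^{-1}(s)$, and
Lemma~\ref{L:curve} applies.

\subsection{The quivers (4) and (5)}
Let $A_1,A_2,A_3$ be general $4\times4$ matrices, and let $A(u)=\sum u_iA_i$ for
$u\in U=\sk^3$. The quartic $\Gamma=\{\det A(u)=0\}\subset\BP(U)$ has
$H^1(\Gamma,\CO(1))\ne0$. The $4\times4$ matrices of rank at most $2$ have codimension $4$,
and the $4\times3$ matrices of rank at most $1$ have codimension $6$. Hence $A(u)$ has
rank $3$ along $\Gamma$, and
\begin{equation}\label{E:rank}
\dim\langle A_1v,A_2v,A_3v\rangle\ge2\quad\text{for all }v\ne0 .
\end{equation}

For the quiver (4) take $V^1=V^2=\sk^4$ and the single dimension vector $(1,2)$. Let
$S\subset E_V$ be the open set of the triples satisfying~\eqref{E:rank}, let
$g\colon X\to S$ be the part of the convolution diagram over $S$, and let
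$s=(A_1,A_2,A_3)$. On $X$ the map $U\otimes F^1\to F^2$ is surjective, and its kernel
defines $f\colon X\to\BP(U)$. Clearly $f(g^{-1}(s))\subset\Gamma$. The subbundles
$F^1=\ker A(u)$ and $F^2=\sum A_iF^1$ lift $\Gamma$ to $g^{-1}(s)$.

For the quiver (5) take $V=U\oplus(U\otimes\sk^2)\oplus\sk^4$ and the flags with members
of dimensions $3,6,11,13$. Let $g$ be the projection to $E_V$, and let $f$ be given by
$F_3\in\Gr(11,V)$. We identify the source of $A(u)$ with $\sk^2\otimes\sk^2$ and define
$s=(x_1,x_2)$ by
\[
x_\alpha u=u\otimes e_\alpha,\qquad
x_\beta(u\otimes e_\alpha)=A(u)(e_\alpha\otimes e_\beta),\qquad x_\alpha\sk^4=0 .
\]
At a point of $g^{-1}(s)$ the space $F_3$ contains
$x_1V+x_2V=(U\otimes\sk^2)\oplus\sk^4$. So it is given by a point $\sk u$ of the plane
$\BP(U)\subset\Gr(11,V)$. The $3$-dimensional space $F_1$ contains all the vectors
$x_\beta x_\alpha u$, and therefore $\sk u\in\Gamma$. The subbundles $F_1=\im A(u)$ and
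$F_2=(u\otimes\sk^2)\oplus\sk^4$ lift $\Gamma$ to $g^{-1}(s)$.

In both cases Lemma~\ref{L:curve} excludes a Frobenius splitting. This completes the
proof of Proposition~\ref{P:five}. \qed

\section{The three subspace quiver}\label{S:star}

In view of Lemma~\ref{L:six} and Proposition~\ref{P:five}, the next theorem finishes the
proof of Theorem~\ref{T:main}.

\begin{Thm}\label{T:star}
The quiver with arrows $a\to0$, $b\to0$, $c\to0$ is nonsplit.
\end{Thm}

We first construct a variety $Y$ that is not Frobenius split, and then show that a
splitting of a certain convolution diagram would induce a splitting of $Y$.

\subsection{A projective bundle over a product of lines}
From now on $m=37$, $J=J_1\oplus\ldots\oplus J_m$ with $\dim J_l=2$, and $K$ is a vector
space of dimension $44$. We regard $\Pi=\prod_l\BP(J_l)$ as the variety of the subspaces
$F=\ell_1\oplus\ldots\oplus\ell_m\subset J$. Let $Y$ be the variety of the triples
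\[
(\kappa,F,H)\in\Hom(J,K)\times\Pi\times\Gr(m+1,K)
\]
such that $\kappa|_F$ is injective and $\kappa F\subset H$. It is the bundle of lines in
the rank $7$ vector bundle $K/\kappa F$ over an open subset of $\Hom(J,K)\times\Pi$.
Putting $\xi_l=c_1(\ell_l^\vee)$ and $\xi=\sum_l\xi_l$, we get
\begin{equation}\label{E:KY}
c_1(\omega_Y^{-1})=2\xi+c_1(K/\kappa F)-7c_1(H/\kappa F)=3\xi-7c_1(H/\kappa F).
\end{equation}

\begin{Prop}\label{P:Y}
We have $\Gamma(Y,\omega_Y^{-n})=0$ for all $n>0$. In particular, $Y$ is not Frobenius
split.
\end{Prop}

\begin{proof}
Let $\varpi\colon G\to\Pi$ be the Grassmann bundle of the $6$-dimensional subspaces
$R\subset F$, so that $\dim G=37+6\cdot31=223$. Put $B=\Hom(J,K)\times\Gr(7,K)$ and
\[
\CZ=\{(\kappa,H_0,F,R)\in B\times G:\ \kappa R\subset H_0\}.
\]
This is the zero scheme of a section of the bundle $R^\vee\otimes K/H_0$ of rank
$6\cdot37=222$. It is a vector bundle over $\Gr(7,K)\times G$. Hence it is smooth and
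irreducible, of dimension $\dim B+1$.

We compute two intersection numbers on $G$. Write $s_\lambda(\mathcal E)$ for the Schur
polynomial in the Chern roots of $\mathcal E$. The Gysin formula for Grassmann
bundles~\cite[Chapter~4]{fp} reads
$\varpi_*s_{\lambda+(31^6)}(R^\vee)=s_\lambda(F^\vee)$ for a partition $\lambda$ with at most
$6$ parts. Since $\xi_l^2=0$, we have
$s_\lambda(F^\vee)=f^\lambda e_{|\lambda|}(\xi_1,\ldots,\xi_m)$, where $f^\lambda$ is the
number of standard tableaux of shape $\lambda$ and $e_k$ is the elementary symmetric
polynomial. Therefore
\[
\int_Gc_6(R^\vee)^{37}\,\xi=37f^{(6^6)}=:d,\qquad
\int_Gc_6(R^\vee)^{37}\,c_1(R^\vee)=f^{(7,6^5)}=\frac d2 .
\]
The last equality is the hook length formula: the hooks $6,\ldots,11$ of the first row
get replaced by $1,7,\ldots,12$, and the other hooks do not change. As $d\ne0$, the
generic fiber $\CZ_\eta$ of $\CZ\to B$ is nonempty. So it is an integral projective curve
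over the function field of $B$, of class $c_6(R^\vee)^{37}$.

Let $\CZ^\circ\subset\CZ$ be the open set where the maps $R\to H_0$ and $F/R\to K/H_0$
induced by $\kappa$ are injective. On each fiber of $\CZ\to\Gr(7,K)\times G$ these two
conditions fail in codimensions $2$ and $7$. Thus $\CZ\setminus\CZ^\circ$ has dimension
less than $\dim B$, and $\CZ_\eta$ lies in $\CZ^\circ$. On $\CZ^\circ$ the map $\kappa|_F$ is
injective and $\kappa F\cap H_0=\kappa R$. Hence $H=\kappa F+H_0$ defines a morphism
$\nu\colon\CZ^\circ\to Y$. It is surjective: given $(\kappa,F,H)$, take any
$H_0\subset H$ that is not contained in $\kappa F$.

We have $\nu^*(H/\kappa F)=H_0/\kappa R$, and $H_0$ is constant along $\CZ_\eta$.
By~\eqref{E:KY}, the degree of $\nu^*\omega_Y^{-1}$ on $\CZ_\eta$ equals $3d-7d/2<0$. So the
pullback of any section of $\omega_Y^{-n}$ vanishes on $\CZ_\eta$, and hence on
$\CZ^\circ$. Since $\nu$ is surjective, the section is zero.
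\end{proof}

\subsection{The convolution diagram}
Let $P=P_1\oplus\ldots\oplus P_m$ with $\dim P_l=2$, and let $N_l=J_l\oplus P_l$. We put
\[
V^c=J\oplus P=\bigoplus_lN_l,\qquad V^b=K\oplus P,\qquad V^a=V^0=V^b\oplus V^c,
\]
and denote the three maps by $x_a,x_b,x_c$. Let $X$ be the diagram of
Section~\ref{SS:chains} formed by the chains $F_1\subset\ldots\subset F_{2m+1}$ with the
following dimensions, where $1\le l,j\le m$:
\[
\begin{array}{c|cccc}
 & a & b & c & 0\\ \hline
F_l & 4l & l & l & 5l\\
F_{m+j} & 4m+44+2j & m & m+3j & 5m+44+j\\
F_{2m+1} & 6m+44 & m+1 & 4m & 6m+44
\end{array}
\]
We will show that $X$ is not Frobenius split. We write $A_k=x_aF_k^a$.

\subsection{A birational model}\label{SS:model}
Consider the triples $s=(x,F^a_\bullet,C_\bullet)$ where $x\in E_V$ has invertible $x_a$,
the flag $F^a_\bullet$ has the above dimensions, and
$0=C_0\subset C_1\subset\ldots\subset C_m=V^c$ is a flag with
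\[
\dim C_j=4j,\qquad x_cC_j\subset A_{m+j}.
\]
They form a smooth irreducible variety, namely a vector bundle over the variety of all
$(x_a,F^a_\bullet,C_\bullet)$. Let $S$ be its open subset defined by the following three
conditions.

\begin{enumerate}
\item[(i)] The map $(x_b,x_c)\colon V^b\oplus V^c\to V^0$ is invertible, and
$V^0=x_bV^b\oplus A_m$. Then there is a unique $\pi\colon V^c\to V^b$ such that
$x_c-x_b\pi$ takes values in $A_m$, and $x_c-x_b\pi\colon V^c\to A_m$ is an isomorphism.
For $1\le l\le m$ let $B_l\subset V^c$ be the preimage of $A_l$ under this isomorphism.

\item[(ii)] We have $B_l\oplus C_{m-l}=V^c$ for all $l$. Then $V^c$ is the direct sum of
the $4$-dimensional spaces $N_l(s)=B_l\cap C_{m-l+1}$, with $B_l=N_{\le l}(s)$ and
$C_j=N_{>m-j}(s)$.

\item[(iii)] For every $l<m$ the map $\epsilon_l\colon N_l(s)\to A_{2m-l+1}/A_{2m-l}$
induced by $x_c$ is surjective. Note that its target is a plane.
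\end{enumerate}

Points of $S$ are exhibited in the proof of Lemma~\ref{L:retract}. Let $X^+$ be the
variety of the triples $(s,F,H)$ where $s\in S$, the subspace $F\subset V^c$ is a sum of
lines $\ell_l\subset N_l(s)$ on which $\pi$ is injective, and $H\subset V^b$ is an
$(m+1)$-dimensional subspace containing $\pi F$. It is smooth, being a projective bundle
over an open subset of a $(\BP^3)^m$-bundle over $S$.

\begin{Lem}\label{L:model}
If $X$ is Frobenius split, then so is $X^+$.
\end{Lem}

\begin{proof}
Let $X^\circ\subset X^+$ be the open set where $\epsilon_l(\ell_l)\ne0$ for all $l<m$. By
(iii), its complement has codimension at least $2$. By Lemma~\ref{L:basic} it suffices to
find an open subset $X_1\subset X$ and a morphism $r\colon X_1\to X^\circ$ with a section.

Consider the open subset of $X$ where $x_a$ is invertible and all the maps
$F^c_{m+j}\to F^0_{m+j}/A_{m+j}$ are surjective. Their targets have dimensions $m-j$, so
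their kernels $C_j$ form a flag with $\dim C_j=4j$. We restrict further to the open
subset where $s=(x,F^a_\bullet,C_\bullet)$ lies in $S$. By (i) and a count of dimensions,
$F^0_l=x_bF^b_l\oplus A_l$ for $l\le m$. So the inclusion $x_cF^c_l\subset F^0_l$ means that
\[
\pi F^c_l\subset F^b_l\qquad\text{and}\qquad F^c_l\subset B_l .
\]
Put $F=F^c_m$ and $H=F^b_{2m+1}$. Then $\pi F\subset H$ and $\dim F\cap B_l\ge l$. Both $F$
and $C_j$ lie in the $(m+3j)$-dimensional space $F^c_{m+j}$, so $\dim F\cap C_j\ge j$. By
Lemma~\ref{L:lines}, $F$ is a sum of lines $\ell_l\subset N_l(s)$. Let $X_1$ be the open
subset where moreover $\pi|_F$ is injective and $\epsilon_l(\ell_l)\ne0$ for all $l<m$.
We define $r$ by the triple $(s,F,H)$.

A section of $r$ is given by $F^b_{2m+1}=H$ and
\begin{align*}
F^b_l&=\pi\ell_{\le l}, & F^c_l&=\ell_{\le l}, & F^0_l&=A_l\oplus x_b\pi\ell_{\le l},\\
F^b_{m+j}&=\pi F, & F^c_{m+j}&=C_j\oplus\ell_{\le m-j}, &
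F^0_{m+j}&=A_{m+j}\oplus x_c\ell_{\le m-j}.
\end{align*}
The last sum is direct because $\epsilon_l(\ell_l)\ne0$ for $l\le m-j$. We have
$F^c_{m+j}=C_j+F$, while $F^0_l=A_l+x_c\ell_{\le l}$ and
$F^0_{m+j}=A_{m+j}+x_cF=A_{m+j}+x_b\pi F$. Hence these spaces form a chain of
subrepresentations of the required dimensions. The map
$F^c_{m+j}\to F^0_{m+j}/A_{m+j}$ is surjective with kernel $C_j$. So this chain lies in
$X_1$, and $r$ sends it to $(s,F,H)$.
\end{proof}

The variety $Y$ will now be found inside $X^+\setminus X^\circ$.

\begin{Lem}\label{L:retract}
If $X^+$ is Frobenius split, then so is $Y$.
\end{Lem}

\begin{proof}
For $\kappa\in\Hom(J,K)$ put $\pi_\kappa=\kappa\oplus\id_P\colon V^c\to V^b$, and define
$s_\kappa$ by
\begin{gather*}
x_a=\id,\qquad x_b(v)=(v,0),\qquad x_c(u)=(\pi_\kappa u,u),\\
A_l=0\oplus N_{\le l},\qquad A_{m+j}=(K\oplus P_{>m-j})\oplus V^c,\qquad C_j=N_{>m-j}.
\end{gather*}
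Here $\pi=\pi_\kappa$, $B_l=N_{\le l}$, $N_l(s_\kappa)=N_l$, and $\epsilon_l$ is the
projection $N_l\to P_l$. So $s_\kappa\in S$. As $J\subset V^c$ and $K\subset V^b$, we obtain a
morphism
\[
\iota\colon Y\to X^+,\qquad(\kappa,F,H)\mapsto(s_\kappa,F,H).
\]

We construct a left inverse of $\iota$ on an open subset of $X^+$ containing $\iota(Y)$.
First we require the coordinate projections $N_l(s)\to N_l$ to be invertible. Their
inverses add up to an automorphism $\gamma$ of $V^c$. Next we require that
$V^b=K\oplus\pi\gamma(P)$, and denote by $q\colon V^b\to K$ the projection along
$\pi\gamma(P)$. Finally we require $q|_H$ to be injective. On this open subset put
\[
\kappa'=q\pi\gamma|_J,\qquad F'=\operatorname{pr}_J(\gamma^{-1}F),\qquad H'=qH,
\]
where $\operatorname{pr}_J$ is the projection along $P$. Since $q\pi\gamma$ kills $P$, the
space $\kappa'F'=q\pi F$ is an $m$-dimensional subspace of $H'$. Hence $F'\in\Pi$ and
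$(\kappa',F',H')\in Y$. On $\iota(Y)$ we have $\gamma=\id$ and $\pi\gamma(P)=P$. So the three
requirements hold there, and $(\kappa',F',H')=(\kappa,F,H)$. It remains to apply
Lemma~\ref{L:basic}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:star}}
If $X$ were Frobenius split, then $Y$ would be Frobenius split by Lemmas~\ref{L:model}
and~\ref{L:retract}. This contradicts Proposition~\ref{P:Y}. The dimension vectors
defining $X$ do not depend on $p$, so the quiver is nonsplit. \qed

\section{Cohomology vanishing}

Let $\mu$ be a regular dominant weight of $\prod_iGL(V^i)$. We denote by $\CO(\mu)$ the
corresponding ample line bundle on $\CB$, as well as its pullback to $\CW_\phi$.
Theorem~\ref{T:pos} yields the following extension of~\cite[Corollary~6.1]{fi}.

\begin{Cor}\label{C:van}
Suppose that every vertex of $Q$ has valence at most $2$. Then, over an algebraically
closed field of any characteristic, $H^{>0}(\CW_\phi,\CO(\mu))=0$, and the restriction
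$\Gamma(\CW_\phi,\CO(\mu))\to\Gamma(\CW_\psi,\CO(\mu))$ is surjective for all $\psi\le\phi$.
\end{Cor}

\begin{proof}
The variety $\CW_\phi$ is projective over $E_V$, and $\CO(\mu)$ is ample on it. Let
$\mathcal I$ be either $\CO_{\CW_\phi}$ or the ideal sheaf of $\CW_\psi$. In characteristic
$p$ the compatible splitting embeds $H^{>0}(\mathcal I\otimes\CO(\mu))$ into
$H^{>0}(\mathcal I\otimes\CO(p^e\mu))$, which vanishes for $e\gg0$. The direct image of
$\mathcal I\otimes\CO(\mu)$ on $\CB$ is a direct sum of vector bundles defined over $\BZ$.
So the case of characteristic zero follows by semicontinuity.
\end{proof}

The conjecture of~\cite{os} concerns all dominant weights, and we do not address it here.
In particular, the proof of Theorem~\ref{T:star} produces no higher cohomology, and we do
not know whether that conjecture holds for the three subspace quiver.

\end{document}
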